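# On highly twisted alternating links whose double branched covers bound rational homology balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene and Owens conjectured that the double branched cover of a non-split alternating link bounds a rational homology ball whenever its Goeritz lattice is cubiquitous. We prove this for diagrams that have at least seven crossings in every twist region and satisfy a connectivity condition. We also show that the links which occur fall into three families: centrally symmetric links, smoothed doubles of tangles, and a family modelled on closed 7-braids. It follows that the $\chi$-slice–ribbon conjecture holds for all links of this class outside the first and third families.

## 1. Introduction

Casson asked which rational homology 3-spheres bound smooth rational homology 4-balls ($\mathbb QB^4$s) [12, Problem 4.5]. For the double cover $\Sigma_2(L)$ of $S^3$ branched along a link $L$, this is tied to sliceness. The link is *$\chi$-slice* if it bounds a smooth surface in $B^4$ with Euler characteristic one and no closed components, and *$\chi$-ribbon* if that surface can be chosen ribbon. If $L$ is $\chi$-slice and $\det L\ne0$, then $\Sigma_2(L)$ bounds a $\mathbb QB^4$ [6, Proposition 2.6].

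Lattice methods have settled Casson's question for the covers of two-bridge links [14] and of alternating 3-braid closures [20]. Brejevs and Simone [3] treated the remaining quasi-alternating 3-braid closures, up to one exception, using the following obstruction. A lattice is *cubiquitous* if it embeds in some $\mathbb Z^n$ so as to meet every cube $x+\{0,1\}^n$ with $x\in\mathbb Z^n$.

**Theorem 1.1** ([8], [9, Theorem 1]). *Let $L$ be a non-split alternating link with Goeritz lattice $\Lambda(L)$. If $\Sigma_2(L)$ bounds a $\mathbb QB^4$, then $\Lambda(L)$ is cubiquitous.*

Greene and Owens conjecture that the converse holds [9, Conjecture 2]. They prove it when $\det L=4^{\operatorname{rk}\Lambda(L)}$, and a further case appears in [5]. The diagrams in all of these results can be cut into small pieces along circles that meet them in at most six points. This article treats diagrams of the opposite kind.

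### 1.1. Highly twisted alternating links

Let $G$ be a connected plane graph with edge set $E=A\sqcup B$. Replace each $e\in A$ by a path of $p_e$ edges and each $f\in B$ by $q_f$ parallel edges. The result $\Gamma$ is a Tait graph of an alternating link $L$, and $\Lambda(L)$ is the lattice of integer cuts of $\Gamma$. The edges of $G$ correspond to twist regions. We call $G$ the *twist graph*, and we say that $L$ is *highly twisted* if all $p_e,q_f\ge7$.

For $X\subset E$, let $r(X)$ be the size of a maximal forest in $X$, and put
$$\lambda(X)=r(X)+r(E\setminus X)-r(E).$$
If $X$ shares at most $k$ vertices with its complement, then $\lambda(X)\le k-1$. This is the case when $X$ is cut off by a circle meeting the link diagram in $2k$ points. We call $G$ *well connected* if it is simple and 3-connected, and:

* **(C1)** $\lambda(X)\ge3$ whenever $X$ and $E\setminus X$ both have at least four edges;
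* **(C2)** $\lambda(X)\ge4$ whenever $|X|=|E|/2$.

Condition (C1) is internal 4-connectivity. Both conditions are preserved by planar duality. They hold, for example, for the Tait graphs of the Turk's head diagrams $Th(m,n)$ with $m,n\ge5$.

For $r\in\mathbb Q\cup\{\infty\}$, write $\sigma_i^r$ for the rational tangle of slope $r$ placed between strands $i$ and $i+1$ of a braid. For integer $r$ this is the usual power of $\sigma_i$.

**Definition 1.2.** A link is of *type* (i), (ii) or (iii) if it, or its mirror image, has a diagram of the corresponding form.

(i) The diagram is invariant under the antipodal map of $S^2$, with overpasses sent to overpasses.

(ii) Take a tangle diagram in the northern hemisphere with $2\ell$ ends on the equator, together with its reflection in the equator. Add the equator as a component lying over everything else. Then smooth every second crossing on the equator, each in either way.

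(iii) The diagram is the closure of a seven-strand word
$$\prod_{j=1}^k(\sigma_2^{-r_j}\sigma_5^{r_j})\;\sigma_5\,(\sigma_3^{s_j}\sigma_6^{-s_j})\,\sigma_5^{-1}\;(\sigma_2^{-t_j}\sigma_5^{t_j})\,(\sigma_1^{u_j}\sigma_4^{-u_j}),\tag{$\star$}$$
where $r_j,s_j,t_j,u_j\in\mathbb Q\cup\{\infty\}$.

**Proposition 1.3.** *If $L$ is of type (i), (ii) or (iii) and $\det L\neq0$, then $\Sigma_2(L)$ bounds a $\mathbb QB^4$. Links of type (ii) are $\chi$-ribbon.*

The main result says that nothing else occurs.

**Theorem 1.4.** *Let $L$ be a highly twisted alternating link with well connected twist graph. The following are equivalent:*

1. *$\Sigma_2(L)$ bounds a $\mathbb QB^4$;*
2. *$\Lambda(L)$ is cubiquitous;*
3. *$L$ is of type (i), (ii) or (iii).*

**Remark 1.5.** The first two constructions adapt known ideas. Alternating diagrams of type (i) come from antipodally self-dual maps [16]. Folding along an orientation-reversing involution is due to Kawauchi [10]; see also [1, 20]. Type (ii) is a variant of the symmetric unions of Kinoshita and Terasaka [11].

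Type (iii), which contains every $Th(7,n)$, appears to be new. Its construction uses extension over a handlebody, as in [4], and twisting along annuli, as in [17]. The particular handlebody was suggested by the genus three splitting of the 3-torus (cf. [2]).

### 1.2. The $\chi$-slice–ribbon conjecture

This conjecture asserts that $\chi$-slice links are $\chi$-ribbon. Extending work of Lisca [15], Brejevs and Simone [3] proved it for quasi-alternating 3-braid closures outside a family $\mathcal S_{2c}$, whose members are of type (i). Proposition 1.3 and Theorem 1.4 immediately give an analogue for diagrams of any width.

**Theorem 1.6.** *The $\chi$-slice–ribbon conjecture holds for every highly twisted alternating link with well connected twist graph that is not of type (i) or (iii).*

### 1.3. Summary of results and questions

For $L$ as in Theorem 1.4, the situation is as follows.

| Type of $L$ | $\Lambda(L)$ cubiquitous | $\Sigma_2(L)$ bounds a $\mathbb QB^4$ | $L$ is $\chi$-slice |
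|---|---|---|---|
| (i) | yes | yes | not determined here |
| (ii) | yes | yes | yes, and $\chi$-ribbon |
| (iii) | yes | yes | not determined here |
| none of these | no | no | no |

We do not prove the Greene–Owens conjecture in general. The argument needs both the twisting and the connectivity hypothesis.

**Question 1.7.** Does the conjecture hold for highly twisted links with arbitrary twist graph?

**Question 1.8.** Which links of type (iii) are $\chi$-slice?

### 1.4. Organisation of the Paper

Section 2 proves Proposition 1.3. Section 3 shows that cubiquity pairs off the twist regions. Sections 4 and 5 study the pairs whose two regions have different lengths, and show that they are arranged along a single cycle. Section 6 completes the proof of Theorem 1.4. Standard facts about graphs, including Whitney's theorems, can be found in [18].

## 2. Double Branched Covers of the Three Families

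Let $F$ be the double cover of $S^2$ branched over eight points on a circle, so that $F$ has genus three. Let $c_i\subset F$ be the lift of the arc joining points $i$ and $i+1$. Let $c'$ be the lift of an arc joining points 5 and 7 and passing on one side of point 6.

**Lemma 2.1.** *The surface $F$ bounds a handlebody $V$ in which each of the pairs $(c_1,c_4)$, $(c_2,c_5)$ and $(c_3,c')$ bounds an embedded annulus.*

*Proof.* Reflection in the circle preserves every $c_i$ and exchanges the two choices of $c'$, so it suffices to treat one choice.

The group $\pi_1(F)$ consists of the even words in $\langle z_1,\dots,z_8\mid z_i^2,\ z_1\cdots z_8\rangle$. The curve $c_i$ is represented by $z_iz_{i+1}$, and $c'$ by $z_5z_7$. In the free group on $a,b,c$, put
$$(g_1,\dots,g_8)=(a,\ 1,\ b,\ c,\ ac,\ abc,\ ab,\ abc^{-1}a).$$
Then $g_1g_2^{-1}g_3\cdots g_8^{-1}=1=g_1^{-1}g_2g_3^{-1}\cdots g_8$. Hence $\theta(z_iz_j)=g_ig_j^{-1}$ defines a surjection of $\pi_1(F)$ onto this free group. Every surjection from a genus $g$ surface group to a free group of rank $g$ is induced by a handlebody [13, Lemma 2.2]. Let $V$ be the handlebody for $\theta$.

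The three pairs have images
$$(a,\ a^{-1}),\qquad(b^{-1},\ ab^{-1}a^{-1}),\qquad(bc^{-1},\ acb^{-1}a^{-1}).$$
So the two curves of each pair are essential in $V$ and freely homotopic up to orientation. By Shapiro and Whitehead [19], if disjoint curves in the boundary of an orientable 3-manifold bound a singular planar surface, then some non-empty subset of them bounds an embedded planar surface. None of our curves bounds a disc, so each pair bounds an annulus. $\square$

*Proof of Proposition 1.3.* Write $Y=\Sigma_2(L)$.

(i) The link is invariant under the map $v\mapsto-v$ of $\mathbb R^3\cup\{\infty\}$, and it misses $0$ and $\infty$. Let $\tau$ be the lift to $Y$ that fixes the two points over $0$. Then $\tau^2$ is a deck transformation with a fixed point off the branch set, so $\tau$ is an involution. It reverses orientation, so its Lefschetz number is 2. Each fixed point is isolated of index 1, so there are exactly two.

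The quotient of $Y\times[-1,1]$ by $(y,t)\sim(\tau y,-t)$ is rationally acyclic and has boundary $Y$. It is an oriented manifold apart from two cones on $\mathbb{RP}^3$. A neighbourhood of an arc joining the cone points is contractible and has boundary $\mathbb{RP}^3\#\mathbb{RP}^3$. Replacing it by $(\mathbb{RP}^3\setminus B^3)\times I$ gives a $\mathbb QB^4$.

(ii) The union of the tangle $T$ and its reflection bounds the ribbon surface $T\times I$, which has Euler characteristic $\ell$. The equator is a split unknot, and each smoothing is a band move. So $L$ bounds a ribbon surface of Euler characteristic $\ell+1-\ell=1$.

(iii) If all parameters in $(\star)$ vanish, the braid is trivial. Inserting $\sigma_i^r$ changes the cover by surgery on a curve in a page, with coefficient $-1/r$ relative to the page. Hence $Y$ is obtained from $F\times S^1$ in two steps:

* surgeries with opposite coefficients on pairs of curves as in Lemma 2.1, each pair lying in its own fibre;
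* an integral surgery on a section $\{*\}\times S^1$.

The pairs bound disjoint annuli in $V\times S^1$. Each annulus has a neighbourhood $(S^1\times D^2)\times I$. Performing one and the same Dehn surgery at every level of this product realises the opposite surgeries at its two ends. Attaching a 2-handle along the section now gives a 4-manifold $W$ with $\partial W=Y$ and $\chi(W)=1$.

The group $H_1(W)$ is generated by meridians of the annuli and by curves in $F\times S^1$, so $H_1(Y)\to H_1(W)$ is onto. Thus $b_1(W)=b_3(W)=0$, and then $b_2(W)=0$. $\square$

## 3. The Cubiquity Obstruction

### 3.1. Cuts and flows

For a graph $H$ with oriented edges, $\operatorname{Cut}(H)\subset\mathbb Z^{E(H)}$ is the lattice of coboundaries, and $\operatorname{Flow}(H)$ is its orthogonal complement. A *bond* is a non-zero cut of minimal support with entries $0,\pm1$. Every cut is a sum of bonds without cancellation.

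A *block* is a bridge or a maximal 2-connected subgraph. If $v$ is a vertex of a block, the edges of that block at $v$, directed outwards, form a bond $\delta v$. We call it a *star*.

Let $\Lambda=\operatorname{Cut}(\Gamma)$ and $\Lambda'=\operatorname{Flow}(\Gamma)$, of ranks $n$ and $m$. Let $\pi$ and $\pi'$ be the orthogonal projections onto their spans.

**Lemma 3.1.** *Suppose that $\Lambda\subset U\cong\mathbb Z^n$ is a cubiquitous embedding. Then $U'=\{\pi'z: z\in\mathbb Z^{E(\Gamma)},\ \pi z\in U\}$ is isometric to $\mathbb Z^m$.*

*Proof.* The projections map $\mathbb Z^{E(\Gamma)}$ onto the dual lattices of $\Lambda$ and $\Lambda'$, and they identify the two discriminant groups. Hence $U'$ is integral and unimodular.

Let $y$ be characteristic in $U'$. It is characteristic for $\Lambda'$, so $y=\pi'o$ for some $o$ with all entries odd. Then $\pi o$ is characteristic in $U$. By cubiquity, we may change $o$ by an element of $2\Lambda$ so that $\pi o\in\{\pm1\}^n$. Thus $|y|^2=|o|^2-n\ge m$. By Elkies [7], a definite unimodular lattice of rank $m$ with no characteristic vector of norm less than $m$ is $\mathbb Z^m$. $\square$

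### 3.2. Interlacing blocks

Fix any partition $E=A\sqcup B$. Regard $B$ as a spanning subgraph of $G$. Let $A^*$ be the spanning subgraph of the dual graph $G^*$ whose edges are dual to those of $A$. Put
$$\mathcal C=\operatorname{Cut}(B),\qquad\mathcal F=\operatorname{Cut}(A^*)=\operatorname{Flow}(G/B).$$
For $x\in\mathcal C$ and $y\in\mathcal F$, extend $x$ to a cut of $G$ and set $M(x,y)=\sum_{e\in A}x_ey_e$. This does not depend on the extension.

Smooth the medial graph of $G$ so that it misses $B$ and $A^*$. This gives a family of disjoint *circles*. Each edge leaves two marks on these circles, which we call its *letters*. Two blocks *interlace* if they have four letters in alternating order on some circle. We will use the following facts.

**(F1)** The letters of a block on a circle, if there are any, spell the boundary of one face of that block. For a bridge there are two letters. Different circles meeting a block lie in different faces of it. A block of $B$ and a block of $A^*$ share at most one circle. Two blocks of $B$ never interlace, and neither do two blocks of $A^*$.

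**(F2)** The potentials of $x$ and $y$ are step functions on each circle, and $M(x,y)=\sum\oint x\,dy$, summed over the circles. If the letters of two blocks alternate in $2g$ groups, then $M$ has rank $g-1$ between them.

Suppose that $x$ and $y$ are each supported on one block, that the potential of $y$ takes only the values $0$ and $1$, and that $x$ has entries $0,\pm1$ with $2k$ non-zero letters on the common circle. Then $|M(x,y)|\le k$. In particular, $|M|\le1$ on pairs of bonds.

**(F3)** Extend a spanning forest of $B$ to a spanning tree of $G$. In the corresponding bases of fundamental bonds, $M$ is the part of the fundamental matrix of $G$ that joins different blocks. It is therefore totally unimodular. If $X$ is a union of blocks of $B$ and $A^*$, then
$$\lambda(X)=\operatorname{rk}M(B\cap X,\,A\setminus X)+\operatorname{rk}M(B\setminus X,\,A\cap X).$$

### 3.3. Pairing the twist regions

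**Proposition 3.2.** *Suppose that $G$ is simple and 3-connected, $L$ is highly twisted, and $\Lambda(L)$ is cubiquitous. Then $|A|=|V(G)|-1$. Moreover, there are a bijection $b\mapsto\bar b$ from $B$ to $A$ and orientations of the edges such that, with $d_b=q_b-p_{\bar b}$,*
$$\sum_{b\in B}x_b\,(2x_{\bar b}-d_bx_b)=0\qquad\text{for all }x\in\operatorname{Cut}(G).\tag{1}$$

*Proof.* On $\mathcal C$, write $Q_B(x)=\sum q_fx_f^2$ and $\|x\|=\sum q_f|x_f|$. Define $Q_A$ and $\|\cdot\|$ on $\mathcal F$ in the same way, using the weights $p_e$.

*Step 1: construction of maps $\xi:\mathcal C\to\mathcal F$ and $\eta:\mathcal F\to\mathcal C$.* Let $a_{e,1},\dots,a_{e,p_e}$ be the edges of the path replacing $e\in A$. Their differences span a root lattice of type $A_{p_e-1}$ in $\Lambda$. Since $p_e\ge5$, there are orthonormal vectors $u_{e,i}\in U$ with $u_{e,i}-u_{e,j}=a_{e,i}-a_{e,j}$.

A root belonging to another path pairs equally with all the $u_{e,i}$, and non-trivially with at most two of them. So the vectors belonging to different paths are orthogonal. Hence $\sum p_e\le n$, which says that $|A|\le|V(G)|-1$.

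By Lemma 3.1, the same argument applies to $\Lambda'\subset U'$. It gives orthonormal vectors $w_{f,i}$ for the parallel edges $b_{f,i}$, and it gives $|B|\le|V(G^*)|-1$. By Euler's formula, both inequalities are equalities. So the $u_{e,i}$ and the $w_{f,i}$ are bases of $U$ and $U'$, and $\mathcal C$ and $\mathcal F$ have equal rank.

Extend the potential of $x\in\operatorname{Cut}(G)$ to $\Gamma$, obtaining $\hat x\in\Lambda$. The integer $\xi_e(x)=\hat x\cdot(u_{e,i}-a_{e,i})$ depends neither on $i$ nor on the extension. Computing $|\hat x|^2$ in two ways gives
$$Q_B(x)=\sum_{e\in A}\big(p_e\,\xi_e(x)^2+2x_e\,\xi_e(x)\big).\tag{2}$$
If $x$ is the coboundary of a component of $B$, then (2) forces $\xi(x)=0$. Polarising (2) at such an $x$ shows that $\xi$ takes values in $\mathcal F$. We obtain a map $\xi:\mathcal C\to\mathcal F$ with
$$Q_B(x)=Q_A(\xi x)+2M(x,\xi x).\tag{3}$$
Dually, the vectors $w_{f,i}-b_{f,i}$ define $\eta:\mathcal F\to\mathcal C$.

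*Step 2: $\xi$ and $\eta$ are inverse.* Fix $e\in A$. By (2), $5|\xi_e(x)|\le\|x\|$ for every bond $x$. By the max-flow min-cut theorem, $\xi_e(x)=\sum_fk_fx_f$ for integers $k_f$ with $|k_f|\le\lceil q_f/5\rceil<q_f/2$.

Put $z=a_{e,1}+\sum k_fb_{f,1}$. Then $\pi z=u_{e,1}$, so $\pi'z\in U'$ and $|\pi'z|^2=\sum k_f^2$. The coordinates of $\pi'z$ are $z\cdot w_{f,i}=z\cdot b_{f,i}+t_f$, where the integer $t_f$ does not depend on $i$. Hence
$$\sum_f t_f(2k_f+q_ft_f)=0,$$
and so every $t_f$ is zero. Thus $\pi'z=\sum k_fw_{f,1}$. Pairing this with a flow gives $y_e=\sum k_f\eta_f(y)=\xi_e(\eta y)$ for all $y\in\mathcal F$. Since the ranks agree, $\xi$ and $\eta$ are inverse.

*Step 3: $\xi$ takes bonds to bonds.* Let $x$ be a bond. Write $\xi x$ as a sum of $s$ bonds $y_l$ without cancellation, and do the same for each $\eta y_l$. This expresses $x$ as a sum of $R\ge s$ bonds $x'$. By (3) and (F2),
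$$\Delta:=\sum\|x'\|-\|x\|\le2s+2R\le4R.$$
If no $x'$ equals $x$, then $\Delta=\sum\big(\|x'\|-Q_B(x',x)\big)\ge7R$, which is impossible. So some $x'$ equals $x$. The others then sum to zero, so $R\neq2$ and $\Delta\ge7(R-1)$. Hence $R=1$.

*Step 4: $\xi$ permutes the coordinates.* Take two distinct stars $\delta u$ and $\delta v$, with images $y_u$ and $y_v$. Let $q$ be the weight of the edge they share, or $0$ if there is none. Let $P_+$ and $P_-$ be the total weights of the edges on which $y_u$ and $y_v$ have equal and opposite non-zero entries, respectively. Polarising (3) gives
$$|P_--P_+-q|\le2.\tag{4}$$

Suppose that $y_u$ and $y_v$ share an edge, so that they lie in one block. Let $y^*\equiv y_u+y_v\pmod 2$ be the coboundary of a $\{0,1\}$-valued function on that block. Then $x^*=\eta y^*$ is congruent to $\delta u+\delta v$. The edges where it is odd have total weight $w=\|\delta u\|+\|\delta v\|-2q$.

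Write $x^*$ as a sum of bonds without cancellation. Suppose that $h$ of these bonds contain an edge where $|x^*_f|\ge2$. Then $Q_B(x^*)\ge w+7h$. The other bonds are disjoint and supported on the two stars, so by (F2) their total contribution to $M(x^*,y^*)$ is at most 2. By (3),
$$\|y^*\|=Q_B(x^*)-2M(x^*,y^*)\ge w-4.$$
On the other hand, $\|y^*\|\le\|\delta u\|+\|\delta v\|+4-2P_+-2P_-$. Hence $P_++P_-\le q+4$. Together with (4) this gives $P_+\le3$, so $P_+=0$. It then follows from (4) that $P_-\ne0$ exactly when $q\ne0$.

The stars of a block sum to zero. So each $\xi_e$ is either zero or $\pm x_f$ for some $f\in B$, and every $f$ occurs. Since $G/B$ has no edge cut of size one or two, the $\xi_e$ are non-zero and distinct up to sign. This gives the bijection, and (2) becomes (1). $\square$

## 4. Paired Blocks and Their Words

From now on, $G$ is well connected and satisfies the conclusion of Proposition 3.2. By (C2), $|E|\ge8$.

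The bijection $b\mapsto\bar b$ identifies $\mathcal C$ with $\mathcal F$. So it pairs each block $\beta$ of $B$ with a block $\bar\beta$ of $A^*$, and we call each the *mirror* of the other. Equation (1) becomes
$$M(x,y)+M(y,x)=\sum_bd_bx_by_b.\tag{5}$$

If $d_b=0$, we may *exchange* $b$ and $\bar b$, moving $b$ to $A$ and $\bar b$ to $B$. This preserves (1). It also preserves the identification of $\mathcal C$ with $\mathcal F$: polarising (1) gives an inclusion, and both lattices are primitive of the same rank.

If $b$ lies on a cycle of $B$, the exchange reduces the number of components of $B$. So we may assume that $d_b\ne0$ for every edge on a cycle of $B$.

Call a simple 2-connected plane graph $\beta$ *admissible* if it is equipped with:

* a plane graph $\bar\beta$ with the same edges and the same cut lattice; and
* a cyclic word that shuffles a face boundary $\phi$ of $\beta$ with a face boundary $\psi$ of $\bar\beta$,

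such that $M(x,y)=\oint x\,dy$ satisfies (5) with every $d_b\neq0$. Each block of $B$ other than a bridge is admissible. Applying (5) to a bond, and then to two adjacent stars, gives
$$\sum_{b\in x}d_b\in\{0,\pm2\}\ \text{ for each bond }x,\qquad|d_b|\le2.\tag{6}$$

Suppose first that $\beta$ is a cycle with edges $1,\dots,\ell$. Write $b_i$ and $\bar b_i$ for the letters of its word. A *run* is a maximal string of consecutive letters of one kind. Let $2g$ be the number of runs.

**Lemma 4.1.** *In an admissible cycle, every $d_i$ is $\pm1$. For a suitable direction of reading, $\bar b_i$ lies in the run just after that of $b_i$ if $d_i=1$, and in the run just before it if $d_i=-1$. Different edges give different pairs of runs.*

*Proof.* By (6), all the $d_i$ have the same parity. Two of them have the same sign, and these must be $\pm1$. So all are $\pm1$.

For the bond $x=\{i,j\}$, we have $M(x,x)=\frac12(d_i+d_j)$. For a suitable direction, $M(x,x)$ is $1$ if the cyclic order is $b_i\bar b_ib_j\bar b_j$, is $-1$ if the order is $\bar b_ib_i\bar b_jb_j$, and is $0$ otherwise.

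Let $I_i$ be the arc from $b_i$ to $\bar b_i$ if $d_i=1$, and the arc from $\bar b_i$ to $b_i$ if $d_i=-1$. Then arcs of the same sign are disjoint, and arcs of opposite signs are not nested. So for $d_i=1$, the letters in $I_i$ form a subword of some $b_ib_j\bar b_k\bar b_i$. The case $d_i=-1$ is symmetric, and the lemma follows. $\square$

We may therefore picture the runs as the vertices of a $2g$-gon. The edges of the cycle are distinct sides of this polygon, and they cover all its vertices. In particular, each run has one or two letters.

**Lemma 4.2.** *Every admissible graph is a cycle.*

*Proof.* Contracting an edge in both $\beta$ and $\bar\beta$ restricts $M$. Deleting an edge that lies on a cycle leaves $M$ unchanged, provided we replace its letter by the rest of the face on its other side. So we may contract edges, merge parallel edges while adding their values of $d$, and delete edges with $d=0$ that lie on cycles. Every block of the result, other than a bridge, is again admissible.

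Let $\beta$ be a counterexample with the fewest vertices.

*Case 1: $\beta$ has no vertex of degree two.* If $\beta$ is not 3-connected, choose a 2-vertex cut with a smallest side, and contract the other side to a single edge. In either case we obtain a 3-connected graph in which $d\ne0$ on all edges except possibly one edge $f$. By Whitney's theorem, $\phi$ and $\psi$ are both faces of this graph.

The entry $M(\delta u,\delta v)$ vanishes unless $u\in\phi$ and $v\in\psi$. Each non-zero row or column of this matrix consists of one $1$ and one $-1$. So a vertex on neither face meets no edge with $d\neq0$, and a vertex on just one face meets at most two such edges.

It follows that $\phi\ne\psi$ and that every vertex outside $\phi\cap\psi$ is an end of $f$. Two distinct faces share at most two vertices, so the graph is $K_4$, with $\phi=123$, $\psi=124$ and $f=34$. Row 3 has its non-zero entries in columns 1 and 2, and column 4 has its non-zero entries in rows 1 and 2. The upper left $2\times2$ corner is then either diagonal, or antidiagonal with opposite entries. Either way $d_{12}=0$, a contradiction.

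*Case 2: $\beta$ consists of an edge $f$ and two paths, with edges $1,2$ and $3,4$, joining its ends.* If $d_1=-d_2$ and $d_3=-d_4$, then some bond violates (6). So we may assume $d_1=d_2=-1$.

Contracting edge 4 or edge 3 gives a triangle. By (6) and Lemma 4.1, both $d_f+d_3$ and $d_f+d_4$ are $\pm1$. Hence $d_3=d_4=\pm1$ and $d_f=-2d_3$. By symmetry $d_f=-2d_1$, so $d_1=\dots=d_4=-1$ and $d_f=2$.

Since $M(x,x)\neq0$ for the bonds $\{1,2\}$ and $\{3,4\}$, both $\phi$ and $\psi$ are the 4-cycle. Let $I_i$ be the arc from $\bar b_i$ to $b_i$. As in Lemma 4.1, $I_1\cap I_2=I_3\cap I_4=\varnothing$. The bonds containing $f$ have $M(x,x)=0$, so each of $I_3,I_4$ meets each of $I_1,I_2$. This forces $b_1,b_2$ to separate $b_3$ from $b_4$. But edges 1 and 2 are adjacent on $\phi$, a contradiction.

*Case 3: all other graphs.* Let $z$ be a vertex of degree two, with neighbours $u$ and $v$. By minimality, $f=uv$ is an edge. The graph $\beta-z$ is not a cycle, since otherwise we are in Case 2 or some vertex of degree two has non-adjacent neighbours. So contracting either edge at $z$ must cancel $f$. This gives $d_{uz}=d_{zv}=-d_f=\pm1$. Call such a triangle a *bead* of sign $d_f$. Every vertex of degree two belongs to a bead.

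By minimality, $\beta-z-f$ is a chain of cycles and single edges joining $u$ to $v$. If the chain has only one member, then $\beta$ consists of three beads on $f$. Their three vertices of degree two have $M(\delta z,\delta z)\neq0$, so they all lie on the cycle $\phi$, which is impossible. Hence $\beta$ is a necklace of at least three parts, each a bead or a single edge.

Now contract all but two of the parts. By Case 2, any two beads have opposite signs. By Lemma 4.1, a bead of sign $\epsilon$ forces $d=-2\epsilon$ on every single edge. So there is only one bead, and there are two single edges with $d=-2\epsilon$. They form a bond that violates (6). $\square$

## 5. Passages

Call a block $C$ of $B$ *defective* if it is a cycle, or a bridge with $d\ne0$. These are exactly the blocks that interlace their mirrors. For a defective bridge, $d=\pm2$ and the word has four runs of one letter each. We call an admissible triangle *mixed* if its values of $d$ are not all equal.

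Let $\mathcal I$ be the graph whose vertices are the blocks of $B$ and $A^*$, with interlacing blocks adjacent. It is connected by (F3). By (5), mirroring is an automorphism of $\mathcal I$.

Fix a defective block $C$, and put $\mathcal I_C=\mathcal I-\{C,\bar C\}$. We use the following terms.

* A *neighbour* is a block of $\mathcal I_C$ that interlaces $C$ or $\bar C$.
* A *connection* is a path in $\mathcal I_C$ that joins two neighbours and contains no other neighbour.
* A *passage* is a connection from a neighbour of $C$ to a neighbour of $\bar C$.
* A *slot* is one of the arcs into which the letters of $C$ and $\bar C$ cut their common circle.
* The *middle* is the annular region of $S^2$ between $C$ and $\bar C$.

A component of $\mathcal I_C$ that contains a passage lies in the middle. By (F1), a neighbour in the middle *sits on* a single run, in the sense that its letters lie in the slots bordering letters of that run. Also by (F1), a connection in the middle cannot leave the common circle. It therefore runs through one slot, which contains the letters of all its interior blocks and a letter of each of its ends.

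The goal of this section is the following.

**Proposition 5.1.** *If there is a defective block, then there is exactly one. It is a cycle with $g\ge5$, and it has no passage.*

Suppose that $C$ is a cycle. A neighbour partitions the edges of $C$ according to how it separates their letters. By (5), its mirror gives the same partition. We say that a neighbour and its mirror have *type $i$* if their letters lie only in the slots bordering $b_i$ and $\bar b_i$.

Let a neighbour and its mirror both lie in the middle, sitting on runs $\rho$ and $\bar\rho$. The edges outside $\rho$ lie in one part of the partition, and so do the edges outside $\bar\rho$. The two runs share at most one edge. Hence:

$(*)$ *If some edge of $C$ belongs to neither $\rho$ nor $\bar\rho$, then the neighbour has a type.*

**Lemma 5.2.** *Let $C$ be a cycle, and let $X$ be a component of $\mathcal I_C$ in which every neighbour has a type. Then $X$ contains no passage.*

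*Proof.* Consider a connection between neighbours of $C$ of types $i\neq j$. Together with its mirror, it would put $b_i,b_j$ in one run and $\bar b_i,\bar b_j$ in one run. This is impossible, and the same holds for neighbours of $\bar C$.

A passage between types $i$ and $j$ makes $b_i,\bar b_j$ consecutive and $b_j,\bar b_i$ consecutive. For given $i$, at most one $j$ has this property. Otherwise $b_i$ and $\bar b_i$ would be whole runs inside a subword $\bar b_jb_i\bar b_ib_j$ or its reverse, and $C$ would have only two edges.

So if $X$ contains a passage, its neighbours of $C$ all have one type $i$, and its neighbours of $\bar C$ all have one type $j$. By (F3), $\lambda(X)\le2$. The edge $b_i$ forms a cycle with edges of $X$, and $\bar b_j$ forms a bond with edges of $X$. Hence $\lambda(X\cup\{b_i,\bar b_j\})\le2$, which contradicts (C1). $\square$

**Lemma 5.3.** *A cycle $C$ that is not a mixed triangle has no passage.*

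*Proof.* Let $X$ be a component of $\mathcal I_C$ containing a passage. Then $X$ and its mirror lie in the middle. By Lemma 5.2, some neighbour in $X$ has no type. By $(*)$, $C$ has four edges, and the runs $\rho,\bar\rho$ of this neighbour and its mirror are opposite vertices of a hexagon. Say that the neighbour sits on $\rho$.

Follow a connection from it. The other end sits within distance one of $\rho$, and the mirror of that end sits within distance one of $\bar\rho$. No edge of $C$ joins two such runs, so this end also has no type and sits on $\rho$. Hence all neighbours in $X$ sit on $\rho$, a contradiction. $\square$

**Lemma 5.4.** *If there is a defective block, then some defective block is neither a bridge nor a mixed triangle.*

*Proof.* Suppose not. Label each mixed triangle so that $d_1=d_2$ and its runs are, in cyclic order,
$$\rho=\{b_1,b_3\},\quad\{\bar b_1\},\quad\{b_2\},\quad\bar\rho=\{\bar b_2,\bar b_3\}.$$
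By (C1), each triangle bounds a face on the side away from its mirror. So every block lies in the middle of every other defective block, and all interlacing takes place on one circle.

*Step 1: if a passage of $C$ contains no defective block together with its mirror, then $C$ is a triangle and one end of the passage has type 3.*

We may take the passage to be an induced path $\bar\gamma_1,\gamma_2,\dots,\gamma_{2k}$. Let $x_0$ be the bond of $C$ if $C$ is a bridge, and the bond $\{1,2\}$ otherwise. Then $M(x_0,x_0)\neq0$. If the claim fails, $x_0$ pairs non-trivially with both ends of the passage.

Choose a bond $x_i$ in each $\gamma_i$ so that cyclically consecutive members of $x_0,x_1,\dots,x_{2k}$ pair non-trivially. This is possible because a non-zero functional vanishes on at most one of the three bonds of a triangle.

Consider the submatrix of $M$ with rows $x_0,x_2,\dots,x_{2k}$ and columns $x_1,x_3,\dots,x_{2k-1},x_0$. Its non-zero entries form a single cycle, so its determinant is $0$ or $\pm2$. Now exchange the roles of rows and columns. By (5), this transposes the matrix and changes the signs of exactly $2k+1$ entries. So one of the two submatrices has determinant $\pm2$, contrary to (F3).

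*Step 2: connections preserve classes.* The *class* of a neighbour is the pair of runs on which it and its mirror sit. A connection that is not a passage clearly preserves the class.

We first make an observation about triangles. Suppose that a passage $P$ has an end of type 3. By Lemma 5.2, some neighbour has no type, and by $(*)$ its class is $(\rho,\bar\rho)$. Either this neighbour or its mirror *spans* its run, meaning that it has letters in both outer slots of the run. Call the spanning block $\gamma$.

Either $P$ or its mirror starts at a neighbour of type 3 on the run of $\gamma$. This path has letters both inside and outside the span of $\gamma$, so one of its blocks interlaces $\gamma$. Hence:

$(**)$ *There is a passage from $\gamma$ to the other end of $P$, or to the mirror of that end.*

Now suppose that the ends of a passage $P$ have different classes. Then $P$ and its mirror run through different slots, so $P$ contains no block together with its mirror. By Step 1, $C$ is a triangle and one end of $P$ has type 3. The passage given by $(**)$ again joins different classes, but it has no end of type 3. This contradicts Step 1.

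*Step 3: all neighbours of $C$ and $\bar C$ have the same class.* By Step 2, the components of $\mathcal I_C$ are grouped by class into mirror-invariant sets.

Suppose that $C$ is a bridge. Any union of these sets has $\lambda\le2$. If two classes occur, divide the sets into two non-empty groups and add $C\cup\bar C$ to the smaller group. Since $|E|\ge8$, this violates (C1).

Suppose that $C$ is a triangle. By $(*)$, the neighbours in a class other than $(\rho,\bar\rho)$ all have one type $i$. Adding $b_i$ and $\bar b_i$ to their set violates (C1), as in Lemma 5.2. So the only class is $(\rho,\bar\rho)$.

In both cases, the two remaining runs are single letters on which no neighbour sits, and the slot between them is empty. We call these two letters *bare*.

*Step 4: let $\mathcal I'$ be $\mathcal I$ with all edges of the form $C\bar C$ removed. Then no path in $\mathcal I'$ joins a defective block to its mirror.*

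Take a shortest such path, from $C$ to $\bar C$. Step 1 applies to its interior, so $C$ is a triangle with a passage that has an end of type 3. By $(**)$, there is a passage with one end of type 3 whose other end $\gamma$ is not of type 3. After mirroring, we may assume that $\gamma$ sits on $\rho$.

By Step 3, this passage and its mirror both run through the slot between $\rho$ and $\bar\rho$. That slot is therefore bounded by $b_3$ and $\bar b_3$. Both $\gamma$ and its mirror have letters in it and are not of type 3, so both span their runs. Their common partition then has three parts. So $\gamma$ is a triangle with one letter in each of three slots, and its letter between $\bar b_3$ and $b_3$ is its bare letter.

The block next to $\gamma$ in the passage has all its letters in the two slots bordering $\bar b_3$. It interlaces $\gamma$, so it sits on that bare letter. This contradicts Step 3 applied to $\gamma$.

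*Step 5: conclusion.* By Step 4, $\mathcal I'$ has exactly two components, $X$ and its mirror $\bar X$. Swap the two bare letters of each defective block. After this, no block of $X$ interlaces a block of $\bar X$, so $X$ and $\bar X$ occupy complementary arcs of the circle.

Each bare pair lies at one of the two points where these arcs meet. So there are at most two defective blocks, and $\lambda(X)\le2$ by (F3). Since $|X|=|E|/2$, this contradicts (C2). $\square$

*Proof of Proposition 5.1.* By Lemmas 5.3 and 5.4, some defective cycle $C$ has no passage. A second defective block would lie in a mirror-invariant component of $\mathcal I_C$, and such a component contains a passage. So $C$ is the only defective block.

Let $N$ be the union of $C$ with the components of $\mathcal I_C$ adjacent to $C$. Its complement is its mirror $\bar N$. By (F2) and (F3), $\lambda(N)=g-1$. So (C2) gives $g\ge5$. $\square$

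## 6. Proof of Theorem 1.4

Theorem 1.1 gives $(1)\Rightarrow(2)$, and Proposition 1.3 gives $(3)\Rightarrow(1)$. Assume (2), so that Sections 4 and 5 apply.

### 6.1. No defective block

In this case every $d_b$ is zero. Extend the bar to an involution of $E$, and put $(Jx)_e=x_{\bar e}$. By equation (1) and a count of ranks, $J$ maps $\operatorname{Cut}(G)$ onto $\operatorname{Flow}(G)$. By Whitney's theorems, $e\mapsto\bar e$ is induced by an involution $\alpha$ of $S^2$. This involution preserves the medial graph and exchanges the colours of its regions.

The map $\alpha$ preserves no region and fixes no vertex of the medial graph. So a fixed point would lie on a medial edge, joining some $e$ to $\bar e$ and separating a vertex $v$ of $G$ from the face $\alpha(v)$. By 3-connectivity, $e$ and $\bar e$ would be the only edges common to that vertex and that face. Then $J\delta v\cdot\delta v=\pm2$, which is impossible because $J\delta v$ is a flow.

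Hence $\alpha$ has no fixed point, and it is conjugate to the antipodal map. Paired twist regions have equal lengths, so $\alpha$ preserves the projection of $L$. It reverses both the orientation and the colours, so it sends overpasses to overpasses. Thus $L$ is of type (i).

### 6.2. One defective cycle

Let $C$ and $N$ be as in the proof of Proposition 5.1. Exchange pairs so that $B=N$. Then $N\subset G$ and $\bar N\subset G^*$ have the same cut lattice.

Before the exchange, the only interlacing between $N$ and $\bar N$ was that of $C$ with $\bar C$. So $N$ meets the rest of $G$ only in the $g$ vertices of $C$ that separate consecutive runs. The graph $N$ consists of $C$ together with *pieces* attached to it, one for each component of $\mathcal I_C$ in $N$. The dual statements hold for $\bar N$.

Suppose that a piece is attached only to the vertices of two consecutive edges of $C$. By (C1) and simplicity, it is a single edge joining the two outer vertices. We call such a piece a *short chord*.

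A piece in the middle is attached within one run, so it is a short chord over a run of two letters. We call such a piece, of either $N$ or $\bar N$, a *cap*. The mirror of a cap is a short chord outside the middle.

Number the runs of $C$ by the integers modulo $g$, and those of $\bar C$ by the half-integers. Call a run of two letters *transposed* if the mirror of its first letter lies in the following run.

**Lemma 6.1.** *No run is transposed.*

*Proof.* By duality, it suffices to consider run $0$ of $C$. Suppose that $C$ reads $\dots,h,i,j,k,\dots$, where run $0$ is $b_ib_j$, the letter $\bar b_i$ lies in run $\frac12$, and $\bar b_j$ lies in run $-\frac12$. Let $z$ be the vertex between edges $i$ and $j$. It has degree at least three, so some piece is attached to it.

Let $w$ be another vertex of attachment of such a piece. The two arcs of $C$ between $z$ and $w$ form a theta graph together with a path in the piece. The mirror of this graph is also a theta graph, so the same two sets of edges are arcs of $\bar C$.

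Suppose that both arcs have at least two edges. Then one contains $h,i$ and the other contains $j,k$. So these four edges occur on $\bar C$ in the order $h,j,k,i$ or in the order $j,h,i,k$.

In the first case, the arc of $\bar C$ containing $j$ has all its letters in the runs from $-\frac32$ to $\frac12$. The edge following $k$ on $C$ has its barred letter in run $\frac32$ or $\frac52$. Since $g\ge5$, that edge is not in the arc, so the arc is $\{j,k\}$. In the second case, the other arc is $\{h,i\}$ by the same argument.

The word determines which order occurs. So all pieces at $z$ are attached within one path of three edges of $C$. These pieces and this path have at least four edges in total, and they meet the rest of $G$ in at most three vertices. This contradicts (C1). $\square$

So $C$ and $\bar C$ have the same cyclic order, and the word is a concatenation of pairs $b_i\bar b_i$ with $d_i=1$ and $\bar b_ib_i$ with $d_i=-1$. Let the $i$th edge of $C$ run from $v_{i-1}$ to $v_i$.

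*Case 1: there is no cap.* Then $C$ bounds a face of $N$, and $\bar C$ bounds a face of $\bar N$. Replacing $\bar N$ by a reflected copy of $N$ changes neither $\mathcal C$ nor $M$, so it does not change $\operatorname{Cut}(G)$. By Whitney's theorems, it does not change the plane graph $G$.

Expand the edges of $N$ as in $\Gamma$, except that the $i$th edge of $C$ is replaced by $\min(q_{b_i},p_{\bar b_i})$ parallel edges. The result is the Tait graph of a tangle $T$, with boundary vertices $v_i$. The reflection of $T$ has the dual Tait graph, with a boundary vertex $w_i$ facing the $i$th edge of $C$.

The graph $\Gamma$ is obtained from these two graphs in two steps. First add the cycle $v_0w_1v_1w_2\cdots$. Then contract $w_iv_i$ if $d_i=1$, and delete it if $d_i=-1$.

The added cycle is the equator, and the contractions and deletions smooth every second crossing on it. Since the diagram is alternating, the equator passes on the same side at all the remaining crossings. Thus $L$ is of type (ii).

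*Case 2: there is a cap.* Call a vertex of $C$ *capped* if a cap cuts off either it or the corresponding vertex of $\bar C$. Suppose that some piece $X$ is neither a cap nor the mirror of a cap.

Then $X$ is not attached at a capped vertex. Otherwise $X$ or $\bar X$ would lie under a short chord, and so would itself be a short chord missing that vertex. In particular, at least two vertices are uncapped.

Let $I$ be a maximal path in $C$ that has at least two edges and whose interior vertices are all capped. Consider $I$ and $\bar I$, together with the caps at these interior vertices and their mirrors. This set has at least six edges. It meets the rest of $G$ only in the two ends of $I$ and in one further vertex, which is dual to the face of $\bar N$ running along $\bar I$ and its chords outside the middle. Its complement contains $X$, $\bar X$ and a further pair of edges of $C\cup\bar C$. This contradicts (C1).

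Hence $G$ consists of $C$, $\bar C$, the caps and their mirrors. Suppose first that every side of the $2g$-gon is an edge of $C$ and that every run has a cap. Then $G$ is the twist graph of $(\star)$ with $k=g$, under the following correspondence.

| Tangles | $\sigma_5$ | $\sigma_2$ | $\sigma_4$ | $\sigma_1$ | $\sigma_3$ | $\sigma_6$ |
|---|---|---|---|---|---|---|
| Edges | $C$ | $\bar C$ | caps of $C$ | their mirrors | caps of $\bar C$ | their mirrors |

The total exponents $r_j+1$ and $t_j-1$ of $\sigma_5$ agree with the values $d=\pm1$ along $C$. All other pairs have $d=0$, and so they have opposite exponents.

In general, a missing side or a missing cap is obtained by setting the corresponding parameter equal to $\infty$. This contracts one edge of the pair and deletes the other. Thus $L$ is of type (iii). $\square$
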